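\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\begin{document}

\title{Asymptotic Bound for Heat-Bath Algorithmic Cooling without Detailed Balance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

In their Comment \cite{comment}, Rodr\'iguez-Briones \emph{et al.} used cross relaxation to pass the accepted limit of Heat-Bath Algorithmic Cooling (HBAC), and asked how much a generalized Overhauser effect could gain on more qubits. We treat this question for arbitrary memoryless thermal relaxation. On $n$ qubits the polarization enhancement can grow as $4^n$, whereas qubit resets and cross relaxation give at most $n2^{n-1}$. We also prove that the base $4$ is optimal. Asymptotically, this halves the number of qubits needed to reach a given polarization.

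Write the polarization of the target qubit as $\tanh\xi$ and that of the bath as $\tanh\xi_b$. The Partner Pairing Algorithm (PPA) of Schulman, Mor and Weinstein \cite{smw}, with one reset qubit, converges to $\xi=2^{n-2}\xi_b$ \cite{raeisi,achievable}. The authors of \cite{comment} later developed the Overhauser effect \cite{overhauser,solomon} into a state-reset algorithm, SR$\Gamma_n$, which reaches $(2^n-1)\xi_b$ \cite{srgamma}. Clivaz \emph{et al.} showed that repeated use of a thermal machine leads at best to a geometric spectrum, whose ratio is the Boltzmann factor of the largest gap of the machine \cite{clivaz}. The same structure governs machines with memory \cite{taranto,mishra}. Alhambra, Lostaglio and Perry showed that non-Markovian thermalization can reach the ground state, while Markovian dephasing thermalization cannot cool a single qubit below the bath temperature \cite{alp}. A finite limit therefore needs a restriction on the bath. Ours is that it has no memory, as in the Solomon equation used in \cite{comment}.

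Memoryless baths are described by the Markovian thermal processes of Korzekwa and Lostaglio \cite{kl}. They proved that two-level thermalizations reproduce every change of energy populations that such a process can make. They also found SR$\Gamma_2$ optimal when the second qubit must be returned in its thermal state. Related work treats populations under permutation control \cite{dirr} and with an added memory \cite{recall,liu}. These results might suggest that state resets are all one needs. However, they concern populations, and the unitaries of HBAC can also create coherence. Moreover, a thermal bath need not obey detailed balance \cite{alicki}. Neither freedom helps alone, but together they change the scaling of the limit.

Consider a register of $n\ge2$ qubits, of dimension $d=2^n$. Its Hamiltonian $H$ has spectral width $W>0$, and the bath has inverse temperature $0<\beta<\infty$. Put $w=\beta W$ and $\gamma=e^{-\beta H}/\Tr e^{-\beta H}$. A \emph{relaxation} is an evolution $e^{t\cL}$ with
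\begin{gather}
\cL\rho=-i[K,\rho]+\sum_\alpha\Big(L_\alpha\rho L_\alpha^\dagger-\tfrac12\{L_\alpha^\dagger L_\alpha,\rho\}\Big),\nonumber\\
\cL\gamma=0,\quad [H,K]=0,\quad [H,L_\alpha]=-\nu_\alpha L_\alpha .
\label{model}
\end{gather}
These are the generators of \cite{kl}: any Lindblad generator that commutes with the free evolution takes this form when averaged over that evolution. \emph{Detailed balance} is the extra requirement that the jump operators come in pairs $L_\alpha$, $e^{-\beta\nu_\alpha/2}L_\alpha^\dagger$. It holds in the weak-coupling limit \cite{davies}, and in particular for qubit resets and cross relaxation.

An algorithm starts from $\gamma$ or from the maximally mixed state. It applies any finite sequence of unitaries and relaxations, and may change $\cL$ at each step. There are no measurements, and all ancillas are counted in the register. Let $p_1\ge\dots\ge p_d$ be the eigenvalues of the state and $s_k=p_1+\dots+p_k$. The best final compression gives $e^{2\xi}=s_{d/2}/(1-s_{d/2})$. Let $\xi_{\max}$ be the supremum of $\xi$ over all algorithms. Our main result is that, \emph{at every temperature},
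\begin{equation}
\frac{7}{96\pi^2}\,d^2w\;\le\;\xi_{\max}\;\le\;\frac{d(3d+38)}{4}\,w .
\label{main}
\end{equation}
\emph{The upper bound holds for every $H$. The lower bound holds when the $d$ levels are equally spaced}, as they are for qubits with gaps $\omega,2\omega,\dots,2^{n-1}\omega$.

For comparison, suppose that every relaxation obeys detailed balance, or that the state commutes with $H$ whenever a relaxation begins. In either case the limit is exactly
\begin{equation}
\xi_{\rm DB}=\frac{dw}{4}.
\label{db}
\end{equation}
This is the value of \cite{clivaz} for a machine of gap $W$, and it is our baseline. Appendix A derives it in the present model. For identical qubits $w=2n\xi_b$, so $\xi_{\rm DB}=n2^{n-1}\xi_b$.

To go further, take a \emph{ladder} of $N$ energy eigenstates $\ket0,\dots,\ket{N-1}$ whose energies increase in steps of $\omega>0$, and put $q=e^{\beta\omega}$. We define \emph{cyclic relaxation} by $K=0$ and the two jump operators
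\begin{equation}
L_1=\sum_{j=1}^{N-1}q^{j/2}\ket{j-1}\bra j,\qquad L_2=\ket{N-1}\bra0 .
\label{cyclic}
\end{equation}
The register descends one rung at a time and returns to the top in a single jump. In the state $\gamma$ all $N$ transitions carry the same current, so eq.~\eqref{model} holds. For $N=2$ and the levels $\ket{00}$, $\ket{11}$, this is the cross relaxation of \cite{comment}. For $N>2$ it violates detailed balance.

Let $\psi$ be a real unit vector in the ladder with $\psi_{N-1}=0$, and put
\[
G=\sum_j q^j\psi_j^2,\qquad \lambda=\bra\psi L_1\ket\psi .
\]
Then $\|L_1\psi\|^2+\|L_2\psi\|^2=G$, so $\lambda^2\le G$. Also $\|L_1^\dagger\psi\|^2=qG$ and $L_2^\dagger\psi=0$.

A \emph{step at position $k$}, for $k\le d-N+1$, begins with a unitary. It moves the eigenvectors of $p_k,\dots,p_{k+N-1}$ into the ladder and all others into its orthogonal complement. It places $p_k$ on $\psi$, and $p_{k+1}$ on the orthogonal direction $L_1^\dagger\psi-\lambda\psi$. Cyclic relaxation is then turned on for a short time. Initially,
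\begin{equation}
\frac{d}{dt}\bra\psi\rho\ket\psi=(qG-\lambda^2)\,p_{k+1}-(G-\lambda^2)\,p_k .
\label{rate}
\end{equation}
For an energy eigenstate $\lambda=0$, and the gain stops at $p_k/p_{k+1}=q$. A broad superposition, however, can be almost an eigenvector of $L_1$, so that a jump seldom takes the register out of $\psi$. Both coefficients in eq.~\eqref{rate} then drop by the same amount, and their ratio becomes large. Exact common eigenvectors of the jump operators play this role in the criterion of Malvetti \emph{et al.} for perfect cooling \cite{malvetti}. For every even $N$ and every $q>1$, Appendix B constructs $\psi$ with
\begin{equation}
qG-\lambda^2\ge q^{m}(G-\lambda^2),\quad m=\frac1{\sin^2(\pi/N)}\ge\frac{N^2}{\pi^2}.
\label{gain}
\end{equation}
The ladder has width $(N-1)\omega$, yet it pumps at least as far as a transition of frequency $N^2\omega/\pi^2$.

The step leaves $p_1,\dots,p_{k-1}$ and their eigenvectors untouched. Since $s_k$ is the maximum of $\Tr P\rho$ over projectors $P$ of rank $k$, none of $s_1,\dots,s_{k-1}$ decreases. If $p_k<q^mp_{k+1}$, a sufficiently short step strictly increases $s_k$. Later sums may decrease, so we give priority to the earlier ones. The closure of the set of reachable states is compact, and every allowed operation maps it into itself. Choose in it a state that maximizes $(s_1,\dots,s_{d-1})$ in lexicographic order. No step can improve this state. It therefore satisfies
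\begin{equation}
p_k\ge e^{\beta\omega/\sin^2(\pi/N)}\,p_{k+1}
\label{ratios}
\end{equation}
simultaneously for all $k$ and all ladders of even length $N\le d-k+1$. Finite algorithms approach it arbitrarily closely.

Now let all $d$ levels be equally spaced. One of $d-k$ and $d-k+1$ is even, so $\ln(p_k/p_{k+1})\ge c(d-k)^2$ with $c=\beta\omega/\pi^2$. Raising consecutive ratios raises every $s_k$, so it suffices to consider equality. In that case $p_{d-j}\propto e^{x_j}$ with $x_j=c\sum_{i=1}^ji^2$. Both $x_j$ and $x_{j+d/2}-x_j$ increase with $j$. Chebyshev's sum inequality and Jensen's inequality give
\begin{equation}
2\xi\ge\frac2d\sum_{j=0}^{d/2-1}(x_{j+d/2}-x_j)=c\,\frac{7d^3-4d}{48},
\label{sum}
\end{equation}
where we used $\sum_{j<D}x_j=c(D^4-D^2)/12$. Since $w=(d-1)\beta\omega$, this proves the lower bound in eq.~\eqref{main}.

To compare with earlier algorithms, let the qubit with the largest gap have the bath polarization, so that $\beta\omega=4\xi_b/d$. All other qubits are less polarized in equilibrium. Eq.~\eqref{sum} becomes
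\begin{equation}
\xi_{\max}\ge\frac{7\cdot4^n-4}{24\pi^2}\,\xi_b .
\label{four}
\end{equation}
For $\xi_b=10^{-5}$, eleven qubits suffice to reach $\xi=1$. The optimum under detailed balance needs fourteen identical qubits, SR$\Gamma_n$ needs seventeen, and the PPA needs nineteen.

The whole register is purified as well. Eq.~\eqref{ratios} with $k=1$ gives $1-p_1\le d\,e^{-dw/\pi^2}$, which vanishes as $d\to\infty$ at fixed $w$. Under detailed balance, Appendix A gives $p_1\le(1-e^{-w})/(1-e^{-dw})$, which stays away from one.

Identical qubits also benefit. The states $\ket{1\cdots10\cdots0}$ form a ladder of $n+1$ levels with $\beta\omega=2\xi_b$. Eq.~\eqref{ratios} then holds with $N\ge n$ at all positions except possibly the last $n-1$. Since $e^{2\xi}\ge\min_{i\le d/2}p_i/p_{i+d/2}$,
\begin{equation}
\xi_{\max}\ge\frac{n^2}{\pi^2}\,(2^{n-1}-n+1)\,\xi_b .
\label{identical}
\end{equation}
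This exceeds eq.~\eqref{db} by a factor asymptotic to $n/\pi^2$.

Thus eq.~\eqref{db} is not the limit of memoryless cooling. Appendix C shows that no relaxation can do much better than eq.~\eqref{cyclic}: every reachable spectrum is majorized by a geometric one with ratio $e^{-(3d+38)w}$. This gives the upper bound in eq.~\eqref{main}. For noninteracting qubits with equilibrium polarizations at most $\tanh\xi_b$ we have $w\le2n\xi_b$, and hence $\xi_{\max}=O(n4^n\xi_b)$. Combined with eq.~\eqref{four}, this determines the least number of such qubits that can reach a fixed polarization in $(0,1)$:
\begin{equation}
n_{\min}=\big(\tfrac12+o(1)\big)\log_2(1/\xi_b),\qquad \xi_b\to0 .
\label{count}
\end{equation}
Under detailed balance the coefficient is $1$.

The advantage has a microscopic realization. In Appendix D the register undergoes energy-conserving collisions with thermal oscillators at Poisson-distributed times. If $dw\le1$, these collisions attain at least $0.7$ times the lower bounds in eqs.~\eqref{main} and \eqref{four}. This covers eq.~\eqref{count}, where the equally spaced register has $dw=O(\xi_b^{1/2})$.

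In conclusion, the limit of memoryless HBAC for given $d$ and $W$ is of order $d^2\beta W$. It drops to $d\beta W/4$ if one imposes detailed balance or forbids coherence. Like SR$\Gamma_n$, our scheme assumes an engineered relaxation that can be switched on and off. The result is asymptotic, and we prove no bound on the running time, which may be very long. Three further questions remain open: the sharp constant in eq.~\eqref{main}, the true growth for identical qubits, and whether energy-conserving collisions attain the order $d^2w$ when $dw\gg1$.

\section*{Appendix A: From transition rates to a cooling limit}

In the appendices, $\|\cdot\|$ denotes the Hilbert--Schmidt norm of an operator and $\|\cdot\|_\infty$ its operator norm. A squared norm containing $L$ is summed over all jump operators. For a subspace $V$ with projector $P$, and $Q=1-P$, define the rates into and out of $V$,
\[
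a(V)=\|PLQ\|^2,\qquad b(V)=\|QLP\|^2=a(V^\perp).
\]
If $\sigma\ge0$ commutes with $P$, eq.~\eqref{model} gives
\begin{equation}
\Tr P\cL\sigma=\|PLQ\sigma^{1/2}\|^2-\|QLP\sigma^{1/2}\|^2 .
\label{flow}
\end{equation}
Taking $\sigma=1$,
\begin{equation}
a(V)-b(V)=\Tr\mu P,\qquad \mu=\sum_\alpha[L_\alpha,L_\alpha^\dagger].
\label{mu}
\end{equation}
Taking $\sigma=\gamma$, whose eigenvalues differ by a factor of at most $e^w$,
\begin{equation}
e^{-w}b(V)\le a(V)\le e^wb(V)\quad\text{if }[P,H]=0 .
\label{classical}
\end{equation}

\emph{Let $\kappa\ge e^w$, and suppose that $a(V)\le\kappa b(V)$ for every subspace and every relaxation used. Then every reachable spectrum is majorized by the distribution $g_i\propto\kappa^{-i}$, and so $\xi\le\frac d4\ln\kappa$.}

The proof tests the generator on extreme points, as is done for populations in \cite{dirr}. Let $\mathcal C$ be the set of states majorized by $g$. It is the convex hull of the states with spectrum $g$, and it is invariant under unitaries. It contains the initial state, whose consecutive eigenvalue ratios are at most $e^w$.

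Let $\sigma$ have spectrum $g$, and let $P$ project on its first $k$ eigenvectors, $k<d$. By eq.~\eqref{flow}, $\Tr P\cL\sigma\le g_{k+1}a-g_kb\le0$. Since $g$ is nondegenerate, perturbation theory gives
\[
s_k(e^{t\cL}\sigma)\le s_k(g)+O(t^2)
\]
uniformly in $\sigma$. By convexity of $s_k$, this holds for all $\sigma\in\mathcal C$. Because $s_k(g)>k/d$, mixing in an amount $O(t^2)$ of the maximally mixed state returns $e^{t\cL}\sigma$ to $\mathcal C$. Divide a relaxation into $M$ equal parts. Channels contract the trace distance, so the final state is within $O(1/M)$ of $\mathcal C$. Letting $M\to\infty$ proves the claim.

Under detailed balance, take a pair $L_\alpha$, $e^{-\beta\nu/2}L_\alpha^\dagger$ with $0\le\nu\le W$. If the first operator contributes $x$ to $a$ and $y$ to $b$, the pair contributes $x+e^{-\beta\nu}y$ and $y+e^{-\beta\nu}x$. So $\kappa=e^w$ is allowed.

If instead the state commutes with $H$ when each relaxation begins, restrict $\mathcal C$ to states that commute with $H$. Relaxations preserve this property. Each such state is a mixture of permutations of $g$ in a common eigenbasis with $H$. The proof then needs only projectors that commute with $H$, and eq.~\eqref{classical} again allows $\kappa=e^w$.

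Conversely, use only steps on the ladder formed by a lowest and a highest level, with $N=2$ and $\psi=\ket0$. These meet both restrictions, and the argument for eq.~\eqref{ratios} gives $p_k\ge e^wp_{k+1}$ for all $k$. This proves eq.~\eqref{db}.

\section*{Appendix B: The superposition used in a step}

We prove eq.~\eqref{gain}. For $N=2$ take $\psi=\ket0$. For even $N\ge4$ put $h=\beta\omega/2$, $\vartheta=\pi/N$ and $J=N/2-1$. Abbreviate $[x]=\sinh hx$, and let $z=([m]/[m-1])^{1/2}$. Eq.~\eqref{gain} is equivalent to
\[
\frac{\lambda^2}{G}\ge\frac{q^m-q}{q^m-1}=\frac{e^h}{z^2}.
\]
Take $\psi_{J+y}\propto e^{-hy/2}f_y$, where $f_y=f_{-y}>0$ for $|y|\le J$ and $f_{\pm(J+1)}=0$. By the symmetry of $f$,
\[
G=q^J,\qquad
\lambda=q^{J/2}e^{h/2}\,\frac{\sum_yf_{y-1}f_y}{\sum_y\cosh(hy)f_y^2}.
\]
It is therefore enough to arrange
\begin{equation}
z(f_{y-1}+f_{y+1})\ge2\cosh(hy)\,f_y\qquad(0\le y\le J).
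\label{sub}
\end{equation}
Indeed, this extends to negative $y$ by symmetry. Multiplying by $f_y$ and summing shows that the fraction in $\lambda$ is at least $1/z$.

For $1\le y\le J$ define $T_y=y\cot(y\vartheta)\cot\vartheta>0$. Then
\begin{equation}
T_y\pm y=\frac{y\cos((y\mp1)\vartheta)}{\sin(y\vartheta)\sin\vartheta}.
\label{T}
\end{equation}
In particular $T_1=m-1$, $T_J=J$, and $T_y>y$ for $y<J$. Moreover $T_y+y\le m$, because
\[
\frac{\sin y\vartheta}{\sin\vartheta}=\sum_{i=0}^{y-1}\cos((y-1-2i)\vartheta)\ge y\cos((y-1)\vartheta).
\]
Set $f_0=1$, and define $f_1,\dots,f_J$ by
\[
z\,f_{y-1}/f_y=[T_y+y]/[T_y].
\]
As $h\to0$ this gives $f_y=\cos y\vartheta$, the profile familiar from optimal phase estimation \cite{berry}.

For $y=1$ the definition says $zf_1=f_0$, which is eq.~\eqref{sub} at $y=0$. Since $[T+y]+[T-y]=2\cosh(hy)[T]$, eq.~\eqref{sub} at $y\ge1$ reads $zf_{y+1}/f_y\ge[T_y-y]/[T_y]$. At $y=J$ both sides vanish. For $1\le y<J$ it becomes
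\[
[m]\,[T_y]\,[T_{y+1}]\ge[m-1]\,[T_y-y]\,[T_{y+1}+y+1].
\]
The two triples of arguments have the same sum. They also have the same product, since eq.~\eqref{T} gives
\[
\frac{T_y-y}{T_y}\cdot\frac{T_{y+1}+y+1}{T_{y+1}}=\frac1{\cos^2\vartheta}=\frac m{m-1}.
\]
All six arguments are positive and at most $m$. The following fact completes the proof.

\emph{If positive triples $u_1\le u_2\le u_3$ and $v_1\le v_2\le v_3$ have equal sums and equal products, and $u_3\ge v_3$, then $\prod_i[u_i]\ge\prod_i[v_i]$.}

To see this, note that $\prod_i(x-v_i)=\prod_i(x-u_i)+\zeta x$ for some $\zeta$. Setting $x=u_3$ shows that $\zeta\ge0$. If $\zeta=0$, the triples coincide. If $\zeta>0$, setting $x=v_i$ shows that each $v_i$ lies in $(0,u_1)\cup(u_2,u_3)$. Setting $x=u_1$ shows that $u_1$ lies in $(v_1,v_2)$ or above $v_3$, and the equal sums exclude the latter. Hence $v_1<u_1\le u_2<v_2\le v_3<u_3$. Define
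\[
I(F)=\Big(\int_{v_1}^{u_1}-\int_{u_2}^{v_2}+\int_{v_3}^{u_3}\Big)F(x)\,\frac{dx}x .
\]
Equal products and sums mean that $I$ vanishes on affine functions. For $F(x)=hx\coth hx$ we have $I(F)=\sum_i\ln([u_i]/[v_i])$. This $F$ is convex, since $(x\coth x)''=2(x\coth x-1)/\sinh^2x\ge0$. Subtract the affine function that agrees with $F$ at $u_2$ and $v_2$. The remainder is nonpositive between these points and nonnegative elsewhere, so $I(F)\ge0$.

\section*{Appendix C: Upper bound for arbitrary relaxation}

We prove that every generator \eqref{model} and every subspace satisfy
\begin{equation}
a(V)\le e^{(3d+38)w}\,b(V).
\label{upper}
\end{equation}
By Appendix A, this implies the upper bound in eq.~\eqref{main}.

\emph{1. Commutators with $L$ and $L^\dagger$ are comparable.} Let $\cL^*$ be the generator in the Heisenberg picture. It obeys
\begin{multline*}
\cL^*(X^\dagger X)-\cL^*(X)^\dagger X-X^\dagger\cL^*(X)\\
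=\sum_\alpha[L_\alpha,X]^\dagger[L_\alpha,X].
\end{multline*}
Since $\cL\gamma=0$, it follows that
\[
\cE(X):=\|[L,X]\gamma^{1/2}\|^2=-2\operatorname{Re}\Tr\gamma\,\cL^*(X)^\dagger X .
\]
Suppose $[H,X]=-\nu X$. Then $\gamma X=e^{\beta\nu}X\gamma$, and so
\[
\cE(X^\dagger)=-2\operatorname{Re}\Tr\gamma X\cL^*(X)^\dagger=e^{\beta\nu}\cE(X).
\]
Any $X$ is a sum of such components with $|\nu|\le W$. Components with different $\nu$ are orthogonal for $\cE$, because each $L_\alpha$ has a definite frequency. Hence $\cE(X^\dagger)\le e^w\cE(X)$ for all $X$. Removing the weight $\gamma$ costs another factor $e^w$, so
\begin{equation}
\|[L^\dagger,X]\|^2\le e^{2w}\|[L,X]\|^2 .
\label{fuglede}
\end{equation}
Replacing $X$ by $X^\dagger$ exchanges the two norms.

Define the seminorm $\cN$ by
\[
\cN(X)^2=\|[L,X]\|^2+\|[L^\dagger,X]\|^2 .
\]
Expanding the norms gives
\[
\|[L^\dagger,X]\|^2-\|[L,X]\|^2=\Tr\mu[X,X^\dagger].
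\]
By eq.~\eqref{fuglede}, this Hermitian form has modulus at most $\tanh(w)\,\cN(X)^2$. Polarization, together with $\cN(Y^\dagger)=\cN(Y)$, yields
\begin{equation}
|\Tr\mu[X,Y]|\le w\,\cN(X)\,\cN(Y).
\label{trace}
\end{equation}

\emph{2. A similarity balances the rates.} We use norm minimization in the manner of Kempf and Ness \cite{kempf}. Among positive definite $R$ that commute with $H$, minimize
\[
\Phi(R)=\|R^{1/2}LR^{-1/2}\|^2=\sum_{i,j}\Gamma_{ij}\,r_i/r_j .
\]
Here $r_1\ge\dots\ge r_d$ are the eigenvalues of $R$, and $\Gamma_{ij}=\sum_\alpha|(L_\alpha)_{ij}|^2$ in a common eigenbasis of $R$ and $H$.

Multiply $r_1,\dots,r_k$ by $e^{-t}$. The derivative of $\Phi$ is at most $-\varrho a+b/\varrho$, where $\varrho$ is the current ratio $r_k/r_{k+1}$, and $a,b$ refer to the span of the first $k$ basis vectors. By eq.~\eqref{classical}, this is nonpositive while $\varrho\ge e^{w/2}$. All consecutive ratios can thus be brought to at most $e^{w/2}$ without increasing $\Phi$. Since $\Phi$ is scale invariant, compactness gives a global minimizer with
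\[
1\le R\le e^\tau,\qquad \tau=(d-1)w/2 .
\]

Put $\tilde L_\alpha=R^{1/2}L_\alpha R^{-1/2}$, and define $\tilde a,\tilde b,\tilde\mu$ from these operators. They have definite frequencies, so $\tilde\mu$ commutes with $H$. The derivative of $\Phi(R^{1/2}e^{t\tilde\mu}R^{1/2})$ at $t=0$ is $\Tr\tilde\mu^2$. Hence $\tilde\mu=0$, and by eq.~\eqref{mu}, $\tilde a=\tilde b$ on every subspace.

Let $\tilde P=1-\tilde Q$ project on $R^{1/2}V$. Then
\[
\tilde Q\tilde L_\alpha\tilde P=\tilde QR^{1/2}(QL_\alpha P)R^{-1/2}\tilde P .
\]
This identity and its analogue for the inverse similarity give
\begin{equation}
e^{-\tau}b(V)\le\tilde b(R^{1/2}V)\le e^\tau b(V).
\label{distort}
\end{equation}
Using $(R^sV)^\perp=R^{-s}V^\perp$, we obtain
\begin{align}
a(RV)&=b(R^{-1}V^\perp)\le e^\tau\tilde b(R^{-1/2}V^\perp)\nonumber\\
&=e^\tau\tilde b(R^{1/2}V)\le e^{2\tau}b(V).
\label{shift}
\end{align}

\emph{3. A bound with a prefactor.} The operator $E=R^{-1/2}\tilde PR^{1/2}$ is an oblique projector onto $V$. Thus $EP=P$ and $QE=0$, and $Q[L_\alpha^\dagger,E]P=QL_\alpha^\dagger P$. Eqs.~\eqref{fuglede} and \eqref{distort} give
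\begin{align}
a(V)&\le\|[L^\dagger,E]\|^2\le e^{2w}\|[L,E]\|^2\nonumber\\
&\le e^{2w+\tau}\|[\tilde L,\tilde P]\|^2=2e^{2w+\tau}\,\tilde b(R^{1/2}V)\nonumber\\
&\le2e^{(d+1)w}\,b(V).
\label{crude}
\end{align}

\emph{4. Removing the prefactor at high temperature.} Let $P_l,a_l,b_l$ refer to the subspace $R^lV$, and put $\delta_l=a_l-b_l$. We show that $\delta_l$ is nearly constant for $0\le l\le M=\lfloor1/\tau\rfloor$. A large $\delta_0$ would then force $a_l$ below zero through eq.~\eqref{shift}.

For $l\le M$, suitable multiples of $R^l$ and $R^{-l}$ are within $\tanh\frac12$ of the identity in operator norm. A unit vector in either of $V$ and $R^lV$ is therefore within $\tanh\frac12$ of the other subspace, so $\|P_l-P_0\|_\infty\le\tanh\frac12$. The Hermitian operator $D=P_0+P_l-1$ satisfies $D^2=1-(P_l-P_0)^2$. Hence it is invertible, with $\|D^{-1}\|_\infty\le\cosh\frac12$. From $DP_0=P_lP_0=P_lD$ we get
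\[
P_l-P_0=[P_lP_0,D^{-1}].
\]
The Leibniz rule for commutators gives
\begin{align*}
\cN(P_lP_0)&\le\cN(P_0)+\cN(P_l),\\
\cN(D^{-1})&\le\cosh^2(\tfrac12)\,\big(\cN(P_0)+\cN(P_l)\big).
\end{align*}
Also $\cN(P_l)^2=2(a_l+b_l)$ and $4\cosh^2\frac12<5.1$. With $\eta=5.1w$, eqs.~\eqref{mu} and \eqref{trace} yield
\begin{equation}
|\delta_l-\delta_0|\le\eta\,(a_0+b_0+a_l+b_l).
\label{stable}
\end{equation}

Suppose that $\delta_0>(4\eta+3\tau)a_0$. Since $\delta_0\le a_0$, this forces $a_0>0$ and $\eta<1$. Let $l\le M$, and assume inductively that $a_l\le a_0$. Substituting $b_l=a_l-\delta_l$ in eq.~\eqref{stable},
\[
(1-\eta)\delta_l\ge\delta_0-4\eta a_0>3\tau a_0 .
\]
Thus $\delta_l>3\tau a_0$, and eq.~\eqref{shift} gives $e^{-2\tau}a_{l+1}\le a_l-3\tau a_0$. In particular $a_{l+1}\le e^{2\tau}(1-3\tau)a_0\le a_0$, which continues the induction. Adding $(1-e^{-2\tau})a_{l+1}\le2\tau a_0$, we find
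\[
a_{l+1}\le a_l-\tau a_0 .
\]
Therefore $a_{M+1}\le(1-(M+1)\tau)a_0<0$, which is impossible. We conclude that
\begin{equation}
(1-x)\,a(V)\le b(V),\qquad x=(1.5d+19)w,
\label{hot}
\end{equation}
because $x\ge4\eta+3\tau$.

If $x\le0.7$, then $(1-x)^{-1}\le e^{2x}$, and we use eq.~\eqref{hot}. If $x>0.7$, then $2e^{(d+1)w}\le e^{2x}$, and we use eq.~\eqref{crude}. This proves eq.~\eqref{upper}.

\section*{Appendix D: Realization by collisions}

Let the $d$ levels be equally spaced, with $dw\le1$. An oscillator of frequency $\omega$ is in its thermal state, with populations $(1-q^{-1})q^{-l}$. Put $j_l=\min(l,N-1)$. A collision acts on a ladder and the oscillator by
\[
\ket{j,l}\mapsto\ket{j-1,l+1}\ \ (j\ge1),\qquad \ket{0,l}\mapsto\ket{j_l,l-j_l},
\]
and acts trivially outside the ladder. It permutes the ladder states of each total energy cyclically, so it is an energy-conserving unitary. For $N=2$ it is the $\beta$-swap of \cite{alp}.

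The induced channel $\Lambda$ fixes $\gamma$ and commutes with the free evolution. Collisions with fresh oscillators, at Poisson times unknown to the controller, therefore give a relaxation $\cL=\Lambda-\mathrm{id}$ of the form \eqref{model}. For a state with no coherence between the ladder and its complement, the block outside the ladder is unchanged. Inside the ladder,
\[
\Lambda\rho=S\rho S^\dagger+\bra0\rho\ket0\,(1-q^{-1})\sum_{l\ge0}q^{-l}\ket{j_l}\bra{j_l},
\]
where $S=\sum_{j=1}^{N-1}\ket{j-1}\bra j$.

For a step at position $k$ take $N=d-k+1$, $\vartheta=\pi/N$ and $\psi_j=\sqrt{2/N}\sin((j+1)\vartheta)$. Then $\|S^\dagger\psi\|=1$ and $\bra\psi S\ket\psi=\cos\vartheta$. Move $p_k,\dots,p_d$ into the ladder, with $p_k$ on $\psi$ and $p_{k+1}$ along $S^\dagger\psi-\psi\cos\vartheta$. Eq.~\eqref{rate} is replaced by
\[
\frac d{dt}\bra\psi\rho\ket\psi=C\bra0\rho\ket0-(p_k-p_{k+1})\sin^2\vartheta,
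\]
where $C=(1-q^{-1})\sum_jq^{-j}\psi_j^2$. By Jensen's inequality,
\[
C\ge(1-q^{-1})q^{-(N-2)/2}\ge\beta\omega e^{-w/2}.
\]
For $N\ge3$, choose the eigenvector of $p_{k+2}$ so that $\ket0$ lies in the span of these three eigenvectors. Then $\bra0\rho\ket0\ge p_{k+2}$. For $N=2$ the derivative equals $p_d-p_{d-1}/q$.

Apply the lexicographic argument to algorithms that use only these relaxations. It gives a limit state with $p_{d-1}\ge qp_d$ and
\begin{equation}
p_k\ge p_{k+1}+u_kp_{k+2}\qquad(k\le d-2).
\label{second}
\end{equation}
Here $u_k=\beta\omega e^{-w/2}(d-k)^2/\pi^2$, which is at most $u=1/\pi^2$ for all $k<d$.

Compare this state with the distribution $\hat p$ defined by $\ln(\hat p_k/\hat p_{k+1})=u_k/(1+2u)$. From $e^x\le1/(1-x)$,
\[
\hat p_k/\hat p_{k+1}\le1+\frac{u_k}{1+u}\le1+u .
\]
So $\hat p$ obeys the reverse of eq.~\eqref{second}. Also $\hat p_{d-1}\le q\hat p_d$.

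Let $\Sigma_k=\sum_{i\ge k}p_i$, with $\Sigma_{d+1}=0$. These sums are positive for $k\le d$, by Appendices A and C. Eq.~\eqref{second} reads
\[
\frac{\Sigma_k}{\Sigma_{k+1}}\ge2-(1-u_k)\frac{\Sigma_{k+2}}{\Sigma_{k+1}}-u_k\frac{\Sigma_{k+3}}{\Sigma_{k+1}},
\]
and the tail sums $\hat\Sigma_k$ of $\hat p$ obey the reverse inequality. Downward induction from $k=d-1$ gives $\Sigma_k/\Sigma_{k+1}\ge\hat\Sigma_k/\hat\Sigma_{k+1}$ for all $k<d$. Since $\Sigma_1=\hat\Sigma_1=1$, the spectrum $p$ majorizes $\hat p$. Eq.~\eqref{sum} thus holds with $c$ multiplied by $e^{-w/2}/(1+2/\pi^2)$. As $w\le1/d\le1/4$, this factor exceeds $0.7$.

\end{document}
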